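\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\gr}[1]{\sqrt{-1}\partial #1\wedge\overline{\partial} #1}
\newcommand{\av}{\frac{1}{V}\int_M}
\newcommand{\Rc}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\iz}{\sqrt{-1}\,\mathfrak{z}}
\newcommand{\sect}[1]{\bigskip\bigskip\pagebreak[3]\refstepcounter{section}\noindent{\bf \thesection. #1}\par\nopagebreak\bigskip}
\newcommand{\subsect}[1]{\bigskip\noindent{\it #1}\par\nopagebreak\medskip}
\newcommand{\pf}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof}]}{\end{trivlist}}

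\begin{document}

\centerline{\bf A SHORT PROOF OF THE PROPERNESS OF THE ENERGY FUNCTIONAL $E_1$}

\bigskip\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} \ Song and Weinkove proved that the Chen-Tian functional $E_1$ is bounded below on a Fano K\"ahler-Einstein manifold, and that its properness, modulo holomorphic vector fields, characterizes such manifolds. They also bounded every $E_k$ from below on metrics of nonnegative Ricci curvature. We give a short proof of these results, with linear growth in the properness estimate. It rests on one continuity path and a rescaling argument in $W^{1,2}$. We use no Ricci flow, geodesics or pluripotential theory, and we assume neither the uniqueness of K\"ahler-Einstein metrics nor any bound on the Mabuchi energy.

\bigskip
\noindent{\it Mathematics Subject Classification: 32Q20 (Primary), 32W20 (Secondary)}

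\sect{Introduction}

A compact K\"ahler manifold with negative or vanishing first Chern class always carries a K\"ahler-Einstein metric \cite{Ya}, \cite{Au1}. A Fano manifold need not, and existence is then governed by the growth of energy functionals. Bando and Mabuchi \cite{BaMb}, \cite{Ba} showed that K\"ahler-Einstein metrics minimize the Mabuchi energy $E_0$. Tian \cite{Ti2} and Tian-Zhu \cite{TiZh} showed that, in the absence of holomorphic vector fields, such a metric exists exactly when $E_0$ is proper. Chen and Tian \cite{ChTi} placed $E_0$ in a family $E_0,\ldots,E_n$, and Song and Weinkove \cite{SoWe} proved the corresponding theorems for $E_1$.

The computations of \cite{SoWe} were soon shortened. Pali \cite{Pa} expressed $E_1$ in terms of $E_0$, and Li \cite{Li} and Rubinstein \cite{Ru} did the same for all $E_k$. These formulas move the difficulty to the lower bound and properness of $E_0$, for which there are two established routes. The first uses the bifurcation analysis of \cite{BaMb} for the lower bound. It obtains properness from smoothing by the K\"ahler-Ricci flow, H\"older estimates for the smoothed Ricci potential, and a bootstrap from a weaker inequality \cite{Ti2}, \cite{TiZh}, \cite{PSSW}. The second, due to Darvas and Rubinstein \cite{DaRu}, works with potentials of finite energy. It needs Berndtsson's convexity theorem along weak geodesics \cite{Be}, compactness of minimizing sequences and regularity of weak minimizers \cite{BBEGZ}, and the uniqueness theorem.

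The purpose of this paper is to replace all of this by two elementary lemmas about smooth potentials, Lemmas \ref{lemmapath} and \ref{lemmagap}. Beyond linear elliptic theory and the implicit function theorem, we quote only the four classical estimates listed in section 2.3. Three of them are already needed for the easy implication, that properness gives existence.

To state the results, let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. Put $V=\int_M\omega^n$, and let $P(M,\omega)$ be the set of smooth real $\phi$ with $\omega_\phi=\omega+\ddbar\phi>0$. For $0\le k\le n$, the functional $E_k(\omega,\omega_\phi)$ vanishes at $\phi=0$, and its derivative along any path is
\begin{equation}\label{eqnEk}
\dot E_k=\frac{k+1}{V}\int_M(\Delta_\phi\dot\phi)\Rc(\omega_\phi)^k\wedge\omega_\phi^{n-k}
-\frac{n-k}{V}\int_M\dot\phi\left(\Rc(\omega_\phi)^{k+1}\wedge\omega_\phi^{n-k-1}-\mu_k\,\omega_\phi^n\right).
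\end{equation}
Here $\Delta_\phi=\mathrm{tr}_{\omega_\phi}\ddbar$, and the constant $\mu_k$ makes the last bracket integrate to zero. When $M$ is Fano, $\KK$ denotes the set of K\"ahler metrics in $2\pi c_1(M)$; on this class $\mu_k=1$. The theorems are numbered as in \cite{SoWe}.

\begin{theorem}\label{theorem1}
Let $\omega_{KE}\in\KK$ be K\"ahler-Einstein and $0\le k\le n$. If $\beta\in\KK$ has $\Rc(\beta)\ge0$, then $E_k(\omega_{KE},\beta)\ge0$, with equality exactly when $\beta$ is K\"ahler-Einstein.
\end{theorem}

\begin{theorem}\label{theorem2}
Let $\omega_{KE}$ be K\"ahler-Einstein, with $c_1(M)>0$ or $c_1(M)=0$. Every K\"ahler metric $\beta\in[\omega_{KE}]$ satisfies $E_1(\omega_{KE},\beta)\ge0$, with equality exactly when $\beta$ is K\"ahler-Einstein.
\end{theorem}

Properness is measured by the Aubin-Yau functional $J$, recalled in section 2.1. Let $G$ be a maximal compact subgroup of the connected automorphism group $\Aut^0(M)$, and let $\KK_G\subset\KK$ be the set of $G$-invariant metrics. Write $\mathfrak z$ for the center of the Lie algebra of $G$, and set
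$$Z=\exp(\iz)\subset\Aut^0(M),\qquad J_Z(\alpha,\beta)=\inf_{a\in Z}J(\alpha,a^*\beta).$$
The group $Z$ commutes with $G$, so it acts on $\KK_G$. It is trivial if and only if $G$ has finite center. We call $E_1(\alpha,\cdot)$ \emph{proper} on a set of metrics if it is bounded below there by $F(J(\alpha,\cdot))$, for some increasing $F:[0,\infty)\to\mathbf R$ tending to infinity. We call it \emph{proper modulo $Z$} if this holds with $J_Z$ in place of $J$.

\begin{theorem}\label{theorem3}
Let $\omega_{KE}\in\KK$ be K\"ahler-Einstein. There are $C,C'>0$, depending only on $\omega_{KE}$, with the following properties.
\begin{enumerate}
\item[(i)] If $M$ has no nonzero holomorphic vector field, then
$$E_1(\omega_{KE},\beta)\ge C\,J(\omega_{KE},\beta)-C'\qquad\text{for all }\beta\in\KK.$$
\item[(ii)] In general, if $G$ is the maximal compact subgroup preserving $\omega_{KE}$, then
$$E_1(\omega_{KE},\beta)\ge C\,J_Z(\omega_{KE},\beta)-C'\qquad\text{for all }\beta\in\KK_G.$$
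If $G$ has finite center then $J_Z=J$. Otherwise $E_1$ is not proper on $\KK_G$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem4}
Let $M$ be Fano and $\alpha\in\KK$.
\begin{enumerate}
\item[(i)] If $M$ has no nonzero holomorphic vector field, then a K\"ahler-Einstein metric exists if and only if $E_1(\alpha,\cdot)$ is proper on $\KK$.
\item[(ii)] In general, if $\alpha\in\KK_G$, then a $G$-invariant K\"ahler-Einstein metric exists if and only if $E_1(\alpha,\cdot)$ is proper modulo $Z$ on $\KK_G$. In particular, properness on $\KK_G$ implies existence.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1.1} \ In \cite{SoWe}, both parts (ii) are stated with $J$ rather than $J_Z$. When $G$ has finite center this makes no difference. On every other Fano K\"ahler-Einstein manifold the statements with $J$ are false, by the last sentence of Theorem \ref{theorem3}. Darvas and Rubinstein \cite{DaRu} found this obstruction for $E_0$; their example is $\mathbf{CP}^2$ blown up at three non-collinear points. For properness modulo the center, compare \cite{Hi}.

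\medskip
\noindent{\bf Remark 1.2} \ The estimate in \cite{SoWe} has a small power $J^\delta$ in place of $J$. Linear growth was first proved by Phong, Song, Sturm and Weinkove \cite{PSSW}. Section 4 also reproves the linear growth of $E_0$ on all potentials orthogonal to $\ker(\Delta+1)$, which was conjectured in \cite{Ti2} and proved in \cite{DaRu}.

\medskip
Our method is as follows. Given $\alpha\in\KK$ and a small $\tau>0$, we solve
\begin{equation}\label{eqnidea}
\Rc(\omega_t)=t\,\omega_t+(1-\tau-t)\,\alpha+\tau\,\omega_{KE}
\end{equation}
backwards from the solution $\omega_{KE}$ at $t=1-\tau$. The last term keeps the linearized equation invertible at the starting point, so no bifurcation occurs. Letting $\tau\to0$ gives the lower bounds. For properness it is enough that $\omega_t$ stay close to $\omega_{KE}$ on an interval independent of $\alpha$. The point is that this needs no smoothing. However singular $\alpha$ is, at time $t=1-\tau-s$ it enters the volume form through a factor which is $1+O(s)$ in $L^q$. If $\omega_t$ moved away too quickly, the rescaled potentials would therefore converge to a nonzero solution of $\Delta h=-h$. This is impossible when there are no holomorphic vector fields, and in general it is excluded by an integration by parts.

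The backward continuity method is due to Bando and Mabuchi \cite{BaMb}, and the reduction of linear growth to a bound on an interval of fixed length is from \cite{PSSW}, building on \cite{Ti2}, \cite{TiZh}. Twisted equations such as (\ref{eqnidea}) are well known; see \cite{Sz}, \cite{ZhZh}. Stability under all small twists also has an algebraic counterpart \cite{ZhoZhu}. Our contribution is the rescaling lemma and its use together with the extra term in (\ref{eqnidea}).

Section 2 collects known formulas. We prove the lower bounds in section 3 and the main growth estimate in section 4. Section 5 deals with the group $Z$ and with the converse.

\sect{The functionals and the continuity method}

In this section $M$ is Fano and all metrics lie in $\KK$. By (\ref{eqnEk}) we have the cocycle identity $E_k(\alpha,\beta)+E_k(\beta,\gamma)=E_k(\alpha,\gamma)$. The functionals $E_k$, $I$ and $J$ are unchanged when both arguments are pulled back by the same automorphism.

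\subsect{2.1 The functionals $I$ and $J$}

For $\beta=\alpha_\phi$, let $A_\alpha(\phi)=\frac{1}{(n+1)V}\sum_{j=0}^n\int_M\phi\,\alpha^j\wedge\beta^{n-j}$. Its derivative along a path is $\av\dot\phi\,\beta^n$. Set
\begin{align}
I(\alpha,\beta)&=\av\phi\,(\alpha^n-\beta^n)=\sum_{j=0}^{n-1}\av\gr{\phi}\wedge\alpha^j\wedge\beta^{n-1-j},\label{eqnI}\\
J(\alpha,\beta)&=\av\phi\,\alpha^n-A_\alpha(\phi)=\sum_{j=0}^{n-1}\frac{j+1}{n+1}\,\av\gr{\phi}\wedge\alpha^j\wedge\beta^{n-1-j}.\label{eqnJ}
\end{align}
Since $A_\beta(-\phi)=-A_\alpha(\phi)$, exchanging the arguments gives
$$J(\beta,\alpha)=A_\alpha(\phi)-\av\phi\,\beta^n=(I-J)(\alpha,\beta),\qquad 0\le J(\beta,\alpha)\le nJ(\alpha,\beta).$$
If $\alpha$ is fixed and $\phi$ varies, then
\begin{equation}\label{eqndJ}
\frac{d}{dt}J(\beta,\alpha)=-\av\phi\,(\Delta_\beta\dot\phi)\,\beta^n=\frac nV\int_M\dot\phi\,(\alpha-\beta)\wedge\beta^{n-1}.
\end{equation}
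The last expression is at most $n\osc\dot\phi$ in absolute value. Integrating along a segment, we get
\begin{equation}\label{eqnlip}
|J(\beta_u,\alpha)-J(\beta,\alpha)|\le n\osc u\qquad\text{for }u\in P(M,\beta).
\end{equation}

\subsect{2.2 A formula for $E_k$}

Write $\Rc(\beta)-\beta=\ddbar f$, and define
$$Q_k(\beta)=\sum_{j=0}^{k-1}\frac{k-j}{V}\int_M\gr{f}\wedge\Rc(\beta)^j\wedge\beta^{n-1-j}.$$
Formula (\ref{eqnEkE0}) below is due to Bando-Mabuchi \cite{BaMb} for $k=n$, Pali \cite{Pa} for $k=1$, and Rubinstein \cite{Ru} in general; see also \cite{Li}. Formula (\ref{eqnentropy}) is the usual entropy formula.

\begin{lemma}\label{lemmaformula}
For all $\omega,\beta\in\KK$,
\begin{equation}\label{eqnEkE0}
E_k(\omega,\beta)=(k+1)E_0(\omega,\beta)+Q_k(\beta)-Q_k(\omega).
\end{equation}
If $\omega$ is K\"ahler-Einstein, then $Q_k(\omega)=0$ and
\begin{equation}\label{eqnentropy}
E_0(\omega,\beta)=\av\log\frac{\beta^n}{\omega^n}\,\beta^n-J(\beta,\omega).
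\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=\omega_\phi$. Fix a Ricci potential $f_\omega$ of $\omega$, and take $f=f_\omega-\log(\beta^n/\omega^n)-\phi$. Put $m_j=\Rc(\beta)^j\wedge\beta^{n-j}$ and $S_k(\phi)=\sum_{j=0}^k\av f\,m_j$. Along a path, with $w=-\Delta_\beta\dot\phi$, the derivatives of $f$ and $\Rc(\beta)$ are $w-\dot\phi$ and $\ddbar w$. Moving $\ddbar$ onto $f$, we find
$$\frac{d}{dt}\int_Mf\,m_j=\int_Mw\,\big((j+1)m_j-j\,m_{j-1}\big)+\int_M\dot\phi\,\big((n-j)m_{j+1}-(n-j+1)m_j\big).$$
The sum over $0\le j\le k$ telescopes, and comparison with (\ref{eqnEk}) gives
$$E_k(\omega,\beta)=S_k(0)-S_k(\phi)-(k+1)A_\omega(\phi).$$
For $k=0$ and $f_\omega=0$ this is (\ref{eqnentropy}). It also gives (\ref{eqnEkE0}), because
$$(k+1)S_0(\phi)-S_k(\phi)=\sum_{j=0}^{k-1}\frac{k-j}{V}\int_Mf\,(m_j-m_{j+1})=Q_k(\beta).\qquad\text{Q.E.D.}$$
\end{proof}

\subsect{2.3 Four classical estimates}

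Fix $\alpha\in\KK$ and a smooth positive volume form $\nu$ of mass $V$, and consider Aubin's equation \cite{Au2}
\begin{equation}\label{eqnma}
\alpha_\phi^n=e^{-t\phi}\,\nu,\qquad\phi\in P(M,\alpha).
\end{equation}
We use the following facts. An exposition can be found in \cite{Si}.
\begin{enumerate}
\item[(a)] \emph{The Bochner formula.} If $\Rc(\beta)>t\beta$, then all nonzero eigenvalues of $-\Delta_\beta$ exceed $t$. If $\Rc(\beta)=\beta$ and $h$ is real with $\Delta_\beta h=-h$, then the $(1,0)$-gradient $X=g^{i\bar j}h_{\bar j}\partial_i$ is holomorphic and $\mathrm{Im}\,X$ is Killing.
\item[(b)] \emph{Green's function bounds} \cite{BaMb}. For $\phi\in P(M,\alpha)$ we have $\sup\phi\le\av\phi\,\alpha^n+C_\alpha$. If $\Rc(\alpha_\phi)\ge t\alpha_\phi$ with $t>0$, then also $\inf\phi\ge\av\phi\,\alpha_\phi^n-C_n/t$, and hence
$$\osc\phi\le I(\alpha,\alpha_\phi)+C_\alpha+C_n/t.$$
\item[(c)] \emph{Yau's theorem and estimates} \cite{Ya}, \cite{Au1}. For $t=0$, equation (\ref{eqnma}) has a solution, unique up to a constant. A set of solutions with $t\in[0,1]$ which is bounded in $C^0$ is bounded in every $C^m$, and the metrics $\alpha_\phi$ are then uniformly positive.
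\item[(d)] \emph{The H\"ormander-Tian inequality} \cite{Ti1}. There are $\epsilon,C>0$, depending only on $\alpha$, such that $\int_Me^{-\epsilon\phi}\alpha^n\le C$ for all $\phi\in P(M,\alpha)$ with $\sup\phi=0$.
\end{enumerate}

\subsect{2.4 The continuity path}

Suppose that $0<t<1$ and $\Rc(\nu):=-\ddbar\log\nu>t\alpha$. If $\phi_t$ solves (\ref{eqnma}) and $\omega_t=\alpha_{\phi_t}$, then
$$\Rc(\omega_t)=t\omega_t+\Rc(\nu)-t\alpha>t\omega_t.$$
By (a), the linearized operator $\Delta_t+t$ is invertible. So the solution lies on a locally unique smooth family, along which $\Delta_t\dot\phi_t+t\dot\phi_t=-\phi_t$. Put $K(t)=J(\omega_t,\alpha)$. As in \cite{BaMb} and \cite{Di}, we obtain from (\ref{eqndJ}) and (a) that
\begin{align}
K'(t)&=\av(\Delta_t\dot\phi_t+t\dot\phi_t)(\Delta_t\dot\phi_t)\,\omega_t^n\ge0,\label{eqnmono}\\
\frac{d}{dt}\big(tA_\alpha(\phi_t)\big)&=A_\alpha(\phi_t)-\av\phi_t\,\omega_t^n=K(t).\label{eqnding}
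\end{align}
Since $\nu$ and $e^{-t\phi_t}\nu$ have the same mass, $\phi_t$ vanishes somewhere. Thus (b) gives
\begin{equation}\label{eqnC0}
\|\phi_t\|_{C^0}\le(n+1)K(t)+C_\alpha+C_n/t.
\end{equation}
By (c), the family can be continued in this range of $t$ as long as $K(t)$ and $1/t$ stay bounded.

\sect{Lower bounds for the functionals $E_k$}

Let $\omega=\omega_{KE}\in\KK$ be K\"ahler-Einstein. Both the lower bounds and the properness come from the following inequality.

\begin{lemma}\label{lemmapath}
Let $0<\tau<1$ and $T=1-\tau$. Let $\alpha=\omega_\theta\in\KK$, with $\theta$ normalized by $\int_Me^{-T\theta}\omega^n=V$. There is a smooth family $u_t\in P(M,\omega)$, $0<t\le T$, with $u_T=0$, such that $\omega_t=\omega+\ddbar u_t$ satisfies
\begin{equation}\label{eqntwisted}
\omega_t^n=e^{-tu_t-(T-t)\theta}\,\omega^n
\end{equation}
and
\begin{equation}\label{eqnmain}
E_0(\omega,\alpha)\ge\int_0^TJ(\omega_t,\alpha)\,dt-n\tau J(\omega,\alpha).
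\end{equation}
\end{lemma}

We first deduce the two theorems.

\pf{Proof of Theorems \ref{theorem1} and \ref{theorem2}}

Suppose $c_1(M)>0$. Rescaling multiplies $E_k$ by a positive constant, so we may assume $\omega\in\KK$. Dropping the integral in (\ref{eqnmain}) and letting $\tau\to0$, we see that $E_0(\omega,\cdot)\ge0$ on $\KK$. If $E_0(\omega,\beta)=0$, then $\beta$ is a critical point of $E_0$. Since
\begin{equation}\label{eqndE0}
\dot E_0=-\av\dot\phi\,(\Delta_\beta f)\,\beta^n,
\end{equation}
its Ricci potential $f$ is constant, so $\beta$ is K\"ahler-Einstein. Conversely, if $\beta$ is K\"ahler-Einstein, then also $-E_0(\omega,\beta)=E_0(\beta,\omega)\ge0$, and so $E_0(\omega,\beta)=0$.

Now $Q_k(\beta)\ge0$ if $k\le1$ or $\Rc(\beta)\ge0$, and $Q_k$ vanishes at K\"ahler-Einstein metrics. In the Fano case both theorems therefore follow from (\ref{eqnEkE0}).

If $c_1(M)=0$ we argue as in \cite{SoWe}. Here $\mu_1=0$ and $\Rc(\beta)=-\ddbar L$, where $L=\log(\beta^n/\omega_{KE}^n)$. We claim that
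$$E_1(\omega_{KE},\beta)=\av L\,\Rc(\beta)\wedge\beta^{n-1}=\av\gr{L}\wedge\beta^{n-1}.$$
Indeed $\dot L=\Delta_\beta\dot\phi$, so differentiating the middle expression and moving $\ddbar$ onto $L$ gives (\ref{eqnEk}). The last expression is nonnegative. It vanishes exactly when $L$ is constant, that is, when $\Rc(\beta)=0$. Q.E.D.

\pf{Proof of Lemma \ref{lemmapath}}

Apply section 2.4 with $\nu=e^{-T\theta}\omega^n$. We have $\Rc(\nu)=T\alpha+\tau\omega>t\alpha$ for all $t\le T$, and $\phi_T=-\theta$ solves (\ref{eqnma}) at $t=T$. By (\ref{eqnmono}), $K(t)\le K(T)$ as $t$ decreases, so the family $\phi_t$ exists on all of $(0,T]$. The functions $u_t=\theta+\phi_t$ satisfy (\ref{eqntwisted}).

Since $\sup\phi_t\ge0$, (b) and (\ref{eqnJ}) give $A_\alpha(\phi_t)\ge-C_\alpha-nK(T)$. Hence $\liminf_{t\to0}tA_\alpha(\phi_t)\ge0$, and integrating (\ref{eqnding}) yields
$$-TA_\omega(\theta)=TA_\alpha(\phi_T)\ge\int_0^TJ(\omega_t,\alpha)\,dt.$$
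On the other hand, $\av\theta\,\alpha^n=A_\omega(\theta)-J(\alpha,\omega)$. By Jensen's inequality and (\ref{eqnentropy}),
$$0\le\av\log\frac{\alpha^n}{\nu}\,\alpha^n=E_0(\omega,\alpha)+\tau J(\alpha,\omega)+TA_\omega(\theta).$$
These two inequalities and $J(\alpha,\omega)\le nJ(\omega,\alpha)$ give (\ref{eqnmain}). Q.E.D.

\sect{Linear growth of $E_1$}

We keep the K\"ahler-Einstein metric $\omega\in\KK$. In this section $\Delta$ and all norms refer to $\omega$ unless otherwise indicated, and constants denoted by $C$ depend only on $\omega$. Let $\Lambda$ be the space of real solutions of $\Delta h=-h$. By (a), $\Lambda=0$ if $M$ has no nonzero holomorphic vector field. The condition $\theta\perp\Lambda$ refers to $L^2(\omega^n)$, and is unaffected by adding a constant to $\theta$.

\begin{lemma}\label{lemmagap}
There is $\tau\in(0,\frac{1}{2n+4}]$, depending only on $\omega$, with the following property. Suppose that $\theta,u\in P(M,\omega)$, that $\theta\perp\Lambda$, and that
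\begin{equation}\label{eqngap}
\omega_u^n=e^{c-tu-s\theta}\,\omega^n,\qquad\text{where }\ c\in\mathbf R,\quad 0\le s\le(n+1)\tau,\quad t=1-\tau-s.
\end{equation}
Then $I(\omega,\omega_u)\ne\tau$.
\end{lemma}

For any $\tau\in(0,\frac1{2n+4}]$, a solution of (\ref{eqngap}) has $\Rc(\omega_u)=t\omega_u+s\omega_\theta+\tau\omega\ge\frac12\omega_u$. So by (b),
\begin{equation}\label{eqnosc}
\osc u\le I(\omega,\omega_u)+C.
\end{equation}

\pf{Proof of Theorem \ref{theorem3}(i)}

Fix $\tau$ as in Lemma \ref{lemmagap}. Let $\alpha=\omega_\theta$ with $\theta\perp\Lambda$, and take the family $\omega_t$ of Lemma \ref{lemmapath}. On the interval $[T-(n+1)\tau,T]$, the continuous function $I(\omega,\omega_t)$ never equals $\tau$, and it vanishes at $T$. It is therefore less than $\tau$ on the whole interval. By (\ref{eqnosc}) and (\ref{eqnlip}), we have $J(\omega_t,\alpha)\ge J(\omega,\alpha)-C$ there. Now (\ref{eqnEkE0}) and (\ref{eqnmain}) give
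\begin{equation}\label{eqnlinear}
\tfrac12E_1(\omega,\alpha)\ge E_0(\omega,\alpha)\ge(n+1)\tau\big(J(\omega,\alpha)-C\big)-n\tau J(\omega,\alpha)\ge\tau J(\omega,\alpha)-C.
\end{equation}
When $\Lambda=0$, this holds for every $\alpha\in\KK$. Q.E.D.

\pf{Proof of Lemma \ref{lemmagap}}

If the lemma fails, there is a sequence of solutions $(\tau,s,c,\theta,u)$ of (\ref{eqngap}) with $\theta\perp\Lambda$ and $I(\omega,\omega_u)=\tau\to0$. We omit the index, and all limits are taken along this sequence. After changing $c$, we may assume $\sup\theta=0$ and $\int_Mu\,\omega^n=0$. Then $|u|\le C$ by (\ref{eqnosc}). Set
$$r=\sqrt\tau,\qquad v=\frac ur,\qquad\rho=\frac1r\Big(1-\frac{\omega_u^n}{\omega^n}\Big),\qquad q=2+\frac1n.$$

\medskip\noindent
{\it Step 1. The functions $v$ and $\rho$ have a common nonzero limit.} By (\ref{eqnI}), $\av|\partial v|^2\omega^n\le n$. The embedding $W^{1,2}\subset L^q$ is compact. So, passing to a subsequence, $v\to h$ in $L^q$ and almost everywhere, with $\int_Mh\,\omega^n=0$. In particular $u\to0$ almost everywhere. By Taylor's formula and dominated convergence,
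$$\frac1r\|e^{-tu}-1+tu\|_q\le C\|uv\|_q\le C\|v-h\|_q+C\|uh\|_q\to0.$$
Also, once $s$ is small, (d) gives
$$\|e^{-s\theta}-1\|_q\le s\,\|\theta e^{-s\theta}\|_q\le Cs\le Cr^2.$$
Since $e^{-tu}$ is bounded and $t\to1$, it follows that $e^{-tu-s\theta}=1-rh+o(r)$ in $L^q$. Taking averages gives $e^{-c}=1+o(r)$. Therefore $\rho\to h$ in $L^q$, and
\begin{equation}\label{eqnnorm}
\av h^2\omega^n=\lim\av v\rho\,\omega^n=\lim\frac{I(\omega,\omega_u)}{r^2}=1.
\end{equation}

\medskip\noindent
{\it Step 2. The limit lies in $\Lambda$.} We have the algebraic identity
$$\omega_u^n-\omega^n-(\Delta u)\,\omega^n=(\ddbar u)^2\wedge\Theta,\qquad\Theta=\sum_{j=0}^{n-2}(n-1-j)\,\omega_u^j\wedge\omega^{n-2-j},$$
where $\Theta=0$ if $n=1$. Multiply by a fixed smooth real function $w$ and integrate by parts:
$$r\int_M(\rho w+v\Delta w)\,\omega^n=\int_M\gr{u}\wedge\ddbar w\wedge\Theta.$$
The form $\ddbar w$ lies between two fixed multiples of $\omega$. By (\ref{eqnI}), the right side is thus $O(I(\omega,\omega_u))=O(r^2)$. Dividing by $r$ and passing to the limit, we get $\Delta h=-h$ weakly. By elliptic regularity, $h\in\Lambda$.

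If $\Lambda=0$ this contradicts (\ref{eqnnorm}). The remaining step is needed only when there are holomorphic vector fields.

\medskip\noindent
{\it Step 3. The case $\Lambda\ne0$.} We use an identity of the kind underlying Futaki's obstruction \cite{Fu}. Let $X$ be the $(1,0)$-gradient of $h$, which is holomorphic. For $\psi\in P(M,\omega)$, it is also the $(1,0)$-gradient of $H_\psi=h+X\psi$ with respect to $\omega_\psi$. So for every smooth complex function $w$,
\begin{equation}\label{eqnparts}
\int_M(Xw)\,\omega_\psi^n=-\int_MH_\psi(\Delta_\psi w)\,\omega_\psi^n,\qquad\text{and in particular}\qquad\int_M(Xw)\,\omega^n=\int_Mhw\,\omega^n.
\end{equation}
The first identity says that $\int_MH_\psi\,\omega_\psi^n$ has zero derivative with respect to $\psi$. Hence $\int_MH_u\,\omega_u^n=\int_Mh\,\omega^n=0$. In the second identity take $w=e^{c-tu-s\theta}$, $w=\theta$ and $w=\overline{H_\theta}$ in turn. Since $t+s+\tau=1$ and $\theta\perp\Lambda$, we obtain
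$$\int_M(tH_u+sH_\theta+\tau h)\,\omega_u^n=0,\qquad\int_MH_\theta\,\omega^n=0,\qquad\int_MhH_\theta\,\omega^n=\int_M|X|^2_{\omega_\theta}\,\omega^n\ge0.$$
Thus $sH_\theta+\tau h$ has integral zero against both $\omega_u^n$ and $\omega^n$, and so
\begin{equation}\label{eqnbalance}
\av\Big(\frac s\tau H_\theta+h\Big)\rho\,\omega^n=0.
\end{equation}

We claim that $H_\theta$ is bounded in $L^p$, where $p=q/(q-1)<2$. Indeed, $\theta\le0$ and $\Delta\theta\ge-n$, so
$$\av\frac{|\partial\theta|^2}{(1-\theta)^2}\,\omega^n=\av\frac{-\Delta\theta}{1-\theta}\,\omega^n\le n.$$
By (d), $1-\theta$ is bounded in every $L^m$ with $m<\infty$, and the claim follows from H\"older's inequality.

Since $s/\tau\le n+1$ and $\rho\to h$ in $L^q$, we may now replace $\rho$ by $h$ in (\ref{eqnbalance}) with error $o(1)$. This gives
$$o(1)=\frac s\tau\cdot\av hH_\theta\,\omega^n+\av h^2\omega^n\ge1,$$
a contradiction. Q.E.D.

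\sect{Automorphisms and the converse}

All we need about the group $Z$ is the following standard convexity property (cf.\ \cite{BaMb}).

\begin{lemma}\label{lemmaconvex}
Let $\alpha,\beta\in\KK_G$, and let $a_\sigma=\exp(\sigma Y)$ with $0\ne Y\in\iz$. Then $\sigma\mapsto J(\alpha,a_\sigma^*\beta)$ is strictly convex.
\end{lemma}

\begin{proof}
Since $H^1(M,\mathbf R)=0$, the elements of $\mathfrak z$ are Hamiltonian for $\beta$. So $Y$ is the real part of the $(1,0)$-gradient, with respect to $\beta$, of a nonconstant real function $y$. Then $\mathcal L_Y\beta=\ddbar y$ and $Yy=|\partial y|_\beta^2$. By (\ref{eqnJ}),
$$\frac{d}{d\sigma}J(\alpha,a_\sigma^*\beta)=\av(a_\sigma^*y)\,\alpha^n-\av y\,\beta^n,\qquad
\frac{d^2}{d\sigma^2}J(\alpha,a_\sigma^*\beta)=\av a_\sigma^*\big(|\partial y|_\beta^2\big)\,\alpha^n>0.$$
Q.E.D.
\end{proof}

\pf{Proof of Theorem \ref{theorem3}(ii)}

Write $\omega=\omega_{KE}$. Its stabilizer in $\Aut^0(M)$ is compact and contains $G$, so it equals $G$. Let $\beta\in\KK_G$. The function $Y\mapsto J(\beta,\exp(Y)^*\beta)$ on $\iz$ is continuous, nonnegative, zero at the origin, and strictly convex on lines through the origin. Hence it tends to infinity with $|Y|$.

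Take first $\beta=\omega$. By Theorem \ref{theorem2}, $E_1(\omega,a^*\omega)=0$ for all $a\in Z$. So $E_1$ is not proper on $\KK_G$ if $\mathfrak z\ne0$.

For general $\beta$, (\ref{eqnlip}) shows that $J(\omega,\exp(Y)^*\beta)$ also tends to infinity with $|Y|$. So the infimum $J_Z(\omega,\beta)$ is attained at some $\alpha=a^*\beta=\omega_\theta\in\KK_G$. We claim that $\theta\perp\Lambda$. As $\theta$ is $G$-invariant, by averaging it suffices to test against $G$-invariant $h\in\Lambda$. If $X$ is the $(1,0)$-gradient of such an $h$, then $\mathrm{Im}\,X$ is a $G$-invariant holomorphic Killing field. Thus $\mathrm{Re}\,X\in\iz$. Let $a_\sigma$ be its flow. The function $J(a_\sigma^*\omega,\alpha)=J(\omega,a_{-\sigma}^*\alpha)$ is smallest at $\sigma=0$. So (\ref{eqndJ}), with $\phi=-\theta$ and $\dot\phi=h$, gives $\int_M\theta h\,\omega^n=0$, as claimed.

Now (\ref{eqnlinear}) applies to $\alpha$, and
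$$E_1(\omega,\beta)=E_1(a^*\omega,\alpha)=E_1(\omega,\alpha)\ge2\tau J_Z(\omega,\beta)-2C.\qquad\text{Q.E.D.}$$

\pf{Proof of Theorem \ref{theorem4}}

Part (i) is the case of (ii) in which $G$ is trivial. A change of reference metric alters $E_1$ by a constant and, by (\ref{eqnlip}), alters $J_Z$ by a bounded amount. So existence implies properness modulo $Z$, by Theorem \ref{theorem3}.

For the converse we bound $E_1$ along Aubin's path, as in \cite{SoWe}. Apply section 2.4 to the volume form $\nu$ of mass $V$ with $\Rc(\nu)=\alpha$. To start the path, solve $\alpha_\phi^n=e^{c-t\phi}\nu$ for the pair $(\phi,c)$ with $\int_M\phi\,\alpha^n=0$. At $t=0$ there is a solution by (c), and the linearization $(\dot\phi,\dot c)\mapsto\Delta_\phi\dot\phi-\dot c$ is invertible. So $\phi_t=\phi-c/t$ solves (\ref{eqnma}) for small $t>0$. Extend this family to a maximal interval $(0,t_*)\subset(0,1)$. It is $G$-invariant by local uniqueness. It suffices to bound $K(t)=J(\omega_t,\alpha)$ as $t\to t_*$. For then (\ref{eqnC0}) and (c) show that $t_*=1$ and give an invariant solution at $t=1$, which is a K\"ahler-Einstein metric.

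The Ricci potential of $\omega_t$ is $-(1-t)\phi_t$. Comparing (\ref{eqndE0}) with (\ref{eqndJ}), we see that the first variations at $\omega_t$ satisfy
\begin{equation}\label{eqncritical}
\delta E_0(\alpha,\cdot)=-(1-t)\,\delta J(\cdot,\alpha)
\end{equation}
in every direction. In particular, $W(t)=E_0(\alpha,\omega_t)+(1-t)K(t)$ has derivative $-K(t)\le0$. Moreover, by (\ref{eqnJ}),
$$Q_1(\omega_t)=\frac{(1-t)^2}{V}\int_M\gr{\phi_t}\wedge\omega_t^{n-1}\le\frac{n+1}{n}(1-t)^2K(t)\le2(1-t)K(t).$$
So (\ref{eqnEkE0}) gives $E_1(\alpha,\omega_t)\le2W(t)$, which is bounded above as $t\to t_*$. By hypothesis, $J_Z(\alpha,\omega_t)$ is then bounded.

It remains to check that $K(t)\le nJ_Z(\alpha,\omega_t)$. This is clear if $Z$ is trivial. Otherwise let $a_\sigma$ be as in Lemma \ref{lemmaconvex}. By the cocycle identity, $\sigma\mapsto E_1(\omega_t,a_\sigma^*\omega_t)$ is additive. It is bounded below by hypothesis, so it is zero. By (\ref{eqnEkE0}), $E_0(\omega_t,a_\sigma^*\omega_t)$ is zero as well. Then (\ref{eqncritical}) shows that $\sigma=0$ is a critical point, and hence the minimum, of the convex function $J(a_\sigma^*\omega_t,\alpha)=J(\omega_t,a_{-\sigma}^*\alpha)$. Therefore
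$$K(t)\le J(a^*\omega_t,\alpha)\le nJ(\alpha,a^*\omega_t)\qquad\text{for every }a\in Z.\qquad\text{Q.E.D.}$$

\end{document}
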